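\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb}

\title{Orientability and the mod 2 cohomology of flat connections over a surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rmk}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\im}{\mathrm{im}}
\newcommand{\diag}{\mathrm{diag}}

\begin{document}

\maketitle

\begin{abstract}
We prove that for $G=O(n)$, $SO(2n+1)$, $SO(4n)$, $Sp(n)$ and $G_2$, the ordinary and equivariant mod 2 cohomology groups of the space of flat $G$-connections over a closed surface depend only on the Euler characteristic of the surface. For $U(n)$ we show that reversal of orientation can be traded for complex conjugation. Both results come from an isomorphism of sheaves on $G\times G$, and we determine the simply connected simple groups for which this isomorphism exists.
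\end{abstract}

\section{Introduction}

Fix a compact Lie group $G$ and a closed, connected surface $\Sigma$. The flat $G$-connections over $\Sigma$, framed at a base point, form the representation variety
$$R(\Sigma)=\Hom(\pi_1(\Sigma),G).$$
The cohomology of the moduli stack of flat connections is the equivariant cohomology of $R(\Sigma)$ under conjugation. In this paper we treat the orthogonal, unitary and symplectic groups in every rank. We identify the mod 2 cohomology attached to a nonorientable surface of even Euler characteristic with mod 2 cohomology attached to an orientable surface.

The usual tool for such questions is the Yang-Mills functional. Over an orientable surface its Morse stratification is rationally perfect, by Atiyah-Bott \cite{AB}. Ho and Liu \cite{HL1,HL2} constructed the stratification over nonorientable surfaces. There the normal bundles are only real, so the Morse inequalities hold in the first place with coefficients in $\F=\Z/2\Z$. The calculations carried out afterwards were rational, and they look nothing like the orientable ones. The stratification is antiperfect for $U(2)$ \cite{B1,HL3} and for $U(3)$ \cite{B2}, and Baird \cite{B2} showed that antiperfection is lost in higher rank (see also \cite{B3}). Our first result says that the contrast between the two kinds of surface disappears mod 2. From now on, all cohomology has coefficients in $\F$.

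\begin{thm}\label{thm1}
Let $G$ be a product of groups of the form $O(n)$, $SO(2n+1)$, $SO(4n)$, $Sp(n)$ or $G_2$. Let $\Sigma$ and $\Sigma'$ be closed, connected surfaces with $\chi(\Sigma)=\chi(\Sigma')$. Then for every closed subgroup $K\subset G$ there is an isomorphism of graded $H^*(BK)$-modules
$$H_K^*(R(\Sigma))\cong H_K^*(R(\Sigma')).$$
In particular the two representation varieties have the same mod 2 Betti numbers, and so do the two moduli stacks.
\end{thm}

For $K=G$ the isomorphism is compatible with restriction from the space of all connections (Corollary \ref{kirwan}).

Theorem \ref{thm1} has a classical counterpart. For a finite group $G$ and a surface with $m$ crosscaps, the Frobenius-Schur formula \cite{FS} reads
$$|R(\Sigma)|=|G|\sum_V \nu(V)^m\left(\frac{\dim V}{|G|}\right)^{\chi(\Sigma)},$$
where $V$ ranges over the irreducible representations and $\nu(V)$ is the indicator. For an orientable surface the factor $\nu(V)^m$ is omitted. So $|R(\Sigma)|$ depends only on $\chi(\Sigma)$ if every element of $G$ is conjugate to its inverse.

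A unitary matrix is usually not conjugate to its inverse, but it is conjugate to its transpose. To make use of this, let $\theta$ be an automorphism of $G$ with $\theta^2=1$. Form the semidirect product
$$\hat G=G\rtimes_\theta \Z/2\Z=G^0\sqcup G^1,\qquad G^0=G.$$
For $\epsilon\in H^1(\Sigma)=\Hom(\pi_1(\Sigma),\Z/2\Z)$, let $R(\Sigma,\epsilon)$ be the $G$-space of homomorphisms $\pi_1(\Sigma)\to\hat G$ that lift $\epsilon$. Thus $R(\Sigma,0)=R(\Sigma)$. We call $(G,\theta)$ \emph{standard} if it is a product of pairs from the following list.
\begin{itemize}
\item[(i)] The groups of Theorem \ref{thm1}, with $\theta$ the identity.
\item[(ii)] $U(n)$ and $SU(2n+1)$, with $\theta$ complex conjugation.
\item[(iii)] $SO(4n+2)$, with $\theta$ conjugation by a reflection.
\end{itemize}
Put $\delta=\epsilon+w_1(\Sigma)$. We say that $(\Sigma,\epsilon)$ has \emph{type} 0 if $\delta=0$, type I if $\delta\ne0$ and $\delta^2=0$, and type II if $\delta^2\neq0$.

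\begin{thm}\label{thm2}
Let $(G,\theta)$ be standard and let $K\subset G$ be a closed subgroup. Up to isomorphism, the graded $H^*(BK)$-module $H_K^*(R(\Sigma,\epsilon))$ depends only on $\chi(\Sigma)$ and on the type of $(\Sigma,\epsilon)$.
\end{thm}

Suppose that $G=U(n)$ and that $\Sigma$ has $2g$ crosscaps. Taking $\epsilon=0$ gives the spaces studied in \cite{HL1,B2}. Their mod 2 cohomology is therefore that of the flat connections over a Riemann surface of genus $g$, twisted along a connected double cover. Taking $\epsilon=w_1(\Sigma)$ gives the flat Real bundles over a real curve without real points, and these are matched with the ordinary flat bundles in genus $g$.

In this last case the equality of the $U(n)$-equivariant Poincar\'e series can be read off from the formulas of Liu-Schaffhauser \cite{LS} and Baird \cite{B4}, because both stratifications are perfect mod 2. This is the closest earlier result that we know. That argument says nothing about ordinary cohomology or module structure, and it needs perfection, which we do not assume. Similar coincidences have been noticed for symmetric products of surfaces \cite{B5} and for the point counts of complex character stacks \cite{LRV}. For the latter, the corresponding formula for rational cohomology is false \cite{Sc}.

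The isomorphisms come from a statement about a single handle. For $e\in\Z/2\Z$ define $G$-equivariant maps
\begin{equation}\label{qq}
\begin{aligned}
q_e&:G^e\times G\to G\times G, & q_e(a,b)&=(aba^{-1},\,b),\\
\bar q_e&:G^{e+1}\times G\to G\times G, & \bar q_e(a,b)&=(ab^{-1}a^{-1},\,b).
\end{aligned}
\end{equation}
They describe the two ways of gluing together a pair of boundary circles.

\begin{thm}\label{thm3}
\begin{itemize}
\item[(a)] If $(G,\theta)$ is standard, then $Rq_{e*}\F\cong R\bar q_{e*}\F$ in the $G$-equivariant derived category of $G\times G$, for both values of $e$.
\item[(b)] Let $G$ be simple and simply connected. There is an involution $\theta$ with $Rq_{0*}\F\cong R\bar q_{0*}\F$ if and only if $G$ is $SU(2n+1)$, $Sp(n)$ or $G_2$.
\end{itemize}
\end{thm}

These are comparison theorems, and they do not supply a formula for the common Betti numbers. We also do not know whether Theorem \ref{thm1} holds for groups such as $F_4$ and $E_8$. Part (b) shows only that the isomorphism of sheaves is unavailable for them.

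The strategy is to study the space of pairs $(x,b)$ in which $x$ conjugates $b^{-1}$ to $b$. A continuous, equivariant choice of $x$ as a function of $b$ would identify the two maps (\ref{qq}). We show that it is enough to make this choice in mod 2 homology. We do so by hand in rank one, and pass to higher rank using wreath products. The first step is analogous to the fundamental class criterion of Grodal-Lahtinen \cite{GL}, which compares a finite group of Lie type with the free loop space of $BG$. The last step is a form of the extended power construction of Steenrod and Evens \cite{Ev}.

\section{Split maps}\label{split}

We write $D_G(Y)$ for the bounded equivariant derived category of sheaves of $\F$-vector spaces on a $G$-space $Y$ \cite{BL}. It has pullbacks, restrictions to closed subgroups and proper direct images, which satisfy base change. A morphism in $D_G(Y)$ is an isomorphism if it is one on every stalk.

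Manifolds will be smooth and of pure dimension. The letter $E$ denotes a closed manifold with a free $G$-action, and $Y_E=E\times_GY$. Stiefel manifolds provide such $E$ with arbitrarily high connectivity. There is a functor $D_G(Y)\to D(Y_E)$ that commutes with proper direct images. For a given $N$, it is fully faithful on complexes with cohomology in degrees $0,\dots,N$, once $E$ is sufficiently highly connected \cite[\S2]{BL}.

In this section $p:X\to Y$ is a $G$-map to a closed $G$-manifold $Y$. The space $X$ is compact, metrizable, finite dimensional and locally contractible, so that its sheaf and singular cohomology agree.

\begin{lem}\label{equiv}
The following are equivalent.
\begin{itemize}
\item[(1)] The unit $\F\to Rp_*\F$ has a left inverse in $D_G(Y)$.
\item[(2)] The map $p_E^*:H^*(Y_E)\to H^*(X_E)$ is injective for every $E$.
\item[(3)] The map $p_E^*$ is injective for manifolds $E$ of arbitrarily high connectivity.
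\end{itemize}
\end{lem}

\begin{proof}
A left inverse in $D_G(Y)$ gives one in $D(Y_E)$, and so a left inverse of $p_E^*$. Hence (1) implies (2), which implies (3).

Suppose that $p_E^*$ is injective. Then the fundamental class $[Y_E]$ lies in the image of $H_*(X_E)$. By Thom's theorem \cite{Th}, every mod 2 homology class is the image of the fundamental class of a closed manifold. We obtain
\begin{equation}\label{thom}
f:M\to X_E,\qquad (p_Ef)_*[M]=[Y_E].
\end{equation}
Thus $h=p_Ef$ is a map between closed manifolds of equal dimension, with odd degree over every component. Its trace morphism $Rh_*\F\to\F$ has the property that the composite
$$\F\to Rp_{E*}\F\to Rh_*\F\to\F$$
is multiplication by the degree, which is the identity. When $E$ is sufficiently highly connected, this left inverse comes from one in $D_G(Y)$. So (3) implies (1).
\end{proof}

We say that $p$ is \emph{$G$-split}, or just \emph{split}, when these conditions hold.

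\begin{lem}\label{rules}
\begin{itemize}
\item[(a)] A composite of split maps is split. If $X'\to X\to Y$ is split, then so is $X\to Y$.
\item[(b)] A $G$-map between closed manifolds of equal dimension is split if it has odd degree over every component.
\item[(c)] Let $H\subset G$ be closed. A $G$-split map is $H$-split. If $X\to Y$ is $H$-split, then $G\times_HX\to G\times_HY$ is $G$-split.
\item[(d)] The product of a $G_1$-split map and a $G_2$-split map is $(G_1\times G_2)$-split.
\item[(e)] If $p$ is $G$-split, then $p^n:X^n\to Y^n$ is split for the wreath product $G\wr S_n$.
\end{itemize}
\end{lem}

\begin{proof}
Part (a) is clear from condition (2), and (b) follows from (2) and Poincar\'e duality. The first half of (c) follows from (1). The second half follows from (2), since $(G\times_HX)_E=E\times_HX$. For (d), use (3) with $E=E_1\times E_2$ and the K\"unneth formula.

To prove (e), choose highly connected closed manifolds $E$ and $E'$ with free actions of $G$ and $S_n$ respectively. The group $G\wr S_n$ acts freely on $E^n\times E'$. The map to be tested in (3) is the second arrow of
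$$M^n\times_{S_n}E'\longrightarrow (X_E)^n\times_{S_n}E'\longrightarrow (Y_E)^n\times_{S_n}E',$$
where $M$ is as in (\ref{thom}). The composite is a map of closed manifolds of equal dimension. It has odd degree over every component, because this is true of the covering map $M^n\times E'\to (Y_E)^n\times E'$ above it. So the composite is injective on cohomology, and hence so is the second arrow.
\end{proof}

\section{Reversing a handle}\label{handle}

Given $(G,\theta)$, define
$$X(G)=\{(x,b)\in G^1\times G \mid xb^{-1}x^{-1}=b\},\qquad p:X(G)\to G,\quad p(x,b)=b.$$
The group $G$ acts by conjugation on both coordinates. We call $(G,\theta)$ \emph{reversible} if $p$ is $G$-split. When $\theta$ is the identity we identify $G^1$ with $G$, and then $X(G)$ is the representation variety of the Klein bottle.

\begin{prop}\label{main}
Suppose that $(G,\theta)$ is reversible and that $\pi_0(Z_G(b))$ is a $2$-group for every $b\in G$. Then $Rq_{e*}\F\cong R\bar q_{e*}\F$ in $D_G(G\times G)$.
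\end{prop}

\begin{proof}
Consider the equivariant maps
$$G^e\times G\ \xleftarrow{\ \pi\ }\ G^e\times X(G)\ \xrightarrow{\ m\ }\ G^{e+1}\times G$$
given by $\pi(a,x,b)=(a,b)$ and $m(a,x,b)=(ax,b)$. They satisfy $\bar q_em=q_e\pi$. Let $\eta:Rp_*\F\to\F$ be a left inverse of the unit. Since $\pi=\mathrm{id}\times p$, base change turns $\eta$ into a morphism $R\pi_*\F\to\F$. Define
$$\Phi:\ R\bar q_{e*}\F\xrightarrow{\ m^*\ }R\bar q_{e*}Rm_*\F=Rq_{e*}R\pi_*\F\xrightarrow{\ \eta\ }Rq_{e*}\F.$$
We will show that $\Phi$ is an isomorphism on the stalk at each point $(c,b)$.

Put $X_b=p^{-1}(b)$ and
$$A=\{a\in G^e\mid aba^{-1}=c\},\qquad \bar A=\{a\in G^{e+1}\mid ab^{-1}a^{-1}=c\}.$$
The stalk of $\eta$ at $b$ is a morphism $R\Gamma(X_b,\F)\to\F$ in the derived category of vector spaces. It amounts to a linear functional $\eta_b$ on $H^*(X_b)$ that vanishes in positive degrees, and $\eta_b(1)=1$. Therefore $\eta_b$ is the sum of the evaluations at an odd number of points $x_1,\dots,x_k\in X_b$. In particular $X_b$ is nonempty.

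The stalk of $\Phi$ is the composite
$$H^*(\bar A)\xrightarrow{\ m^*\ }H^*(A)\otimes H^*(X_b)\xrightarrow{\ 1\otimes\eta_b\ }H^*(A).$$
This is $\sum_i r_{x_i}^*$, where $r_x$ denotes right multiplication by $x$. The map $r_{x_1}:A\to\bar A$ is a homeomorphism. We can write $x_i=z_ix_1$ with $z_i\in Z_G(b)$, so the stalk of $\Phi$ equals
$$\Big(\sum_{i=1}^k r_{z_i}^*\Big)\circ r_{x_1}^*.$$
The action of $Z_G(b)$ on $H^*(A)$ factors through the $2$-group $\Gamma=\pi_0(Z_G(b))$. The first factor above is the action of an element of $\F[\Gamma]$ with augmentation $1$. The augmentation ideal of $\F[\Gamma]$ is nilpotent, so this element is invertible.
\end{proof}

\begin{cor}\label{glue}
Assume the hypotheses of Proposition \ref{main}. Let $K\subset G$ be closed, let $Y$ be a metrizable $K$-space, and let $\phi=(c,b):Y\to G\times G$ be a $K$-map. Put
\begin{align*}
Z&=\{(a,y)\in G^e\times Y\mid a\,b(y)\,a^{-1}=c(y)\},\\
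\bar Z&=\{(a,y)\in G^{e+1}\times Y\mid a\,b(y)^{-1}a^{-1}=c(y)\}.
\end{align*}
Then the equivariant sheaf cohomology groups $H_K^*(Z)$ and $H_K^*(\bar Z)$ are isomorphic as graded $H_K^*(Y)$-modules, naturally in $Y$.
\end{cor}

\begin{proof}
The projections $Z\to Y$ and $\bar Z\to Y$ are the pullbacks of $q_e$ and $\bar q_e$ along $\phi$. By proper base change the two groups are $H_K^*(Y;\phi^*Rq_{e*}\F)$ and $H_K^*(Y;\phi^*R\bar q_{e*}\F)$. Now apply $\phi^*\Phi$.
\end{proof}

\section{Reversible groups}\label{groups}

In this section we prove that standard pairs are reversible.

\subsection{Rank 1}

We use the following consequence of the Gysin sequence twice. If the circle $T$ acts freely on $E$, then
\begin{equation}\label{gysin}
H^*(E/T)\to H^*(E/\{\pm1\})\ \text{ is injective}.
\end{equation}
Indeed $E/\{\pm1\}\to E/T$ is the circle bundle of the square of a complex line bundle, so its Euler class vanishes mod 2.

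\begin{lem}\label{u1}
The group $U(1)$ with complex conjugation is reversible.
\end{lem}

\begin{proof}
Here $X(G)=G^1\times G$. The action on $G$ is trivial, and $G^1$ is a single orbit with stabilizer $\{\pm1\}$. So $p_E$ is the product of $E/\{\pm1\}\to E/G$ with the identity of $G$, and (\ref{gysin}) applies.
\end{proof}

\begin{lem}\label{o2}
Let $L\subset O(2)$ be the set of reflections. The projection $L\times SO(2)\to SO(2)$ is $O(2)$-split.
\end{lem}

\begin{proof}
A reflection is determined by its axis. After taking Borel constructions, the map is thus the projectivization of a real plane bundle. It is injective on cohomology by the Leray-Hirsch theorem.
\end{proof}

\begin{lem}\label{sp1}
The group $Sp(1)$ with the identity involution is reversible.
\end{lem}

\begin{proof}
Regard $G$ as the unit quaternions, with maximal torus $T$. If $b\neq\pm1$, then $xb^{-1}x^{-1}=b$ says that $x$ is purely imaginary and perpendicular to the imaginary part of $b$. If $b=\pm1$, there is no condition on $x$. Let
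$$X'=\{(x,b)\in X(G)\mid \mathrm{Re}(x)\geq0\}.$$
It suffices to show that $X'\to G$ is split.

Cover both $X'$ and $G$ by the open sets $\{b\neq-1\}$ and $\{b\neq1\}$. All four sets contract equivariantly to a point. For example, in $X'\cap\{b\ne-1\}$ we first move $b$ to $1$ along the shortest geodesic while keeping $x$ fixed. We then contract the hemisphere $\mathrm{Re}(x)\geq0$ to its centre. The intersection of the two open sets retracts to the orbit $G/\{\pm1\}$ in the case of $X'$, and to $G/T$ in the case of $G$.

With $B=E/G$, we obtain a map of Mayer-Vietoris sequences
$$\begin{array}{ccccccc}
H^{i-1}(B)^{\oplus 2}&\to&H^{i-1}(E/T)&\xrightarrow{\ \partial\ }&H^i(G_E)&\to&H^i(B)^{\oplus 2}\\
\|&&\downarrow&&\downarrow&&\|\\
H^{i-1}(B)^{\oplus 2}&\to&H^{i-1}(E/\{\pm1\})&\xrightarrow{\ \partial\ }&H^i(X'_E)&\to&H^i(B)^{\oplus 2}.
\end{array}$$
The second vertical map is injective by (\ref{gysin}). So the third is injective by the four lemma.
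\end{proof}

\subsection{Higher rank}

\begin{lem}\label{induce}
Let $C\subset G$ be a union of components that is stable under conjugation. Let $H\subset G$ be a closed subgroup and $Y\subset C$ a closed $H$-invariant submanifold. Suppose that the conjugation map $G\times_HY\to C$ is a map between manifolds of equal dimension, with odd degree over every component. If $p^{-1}(Y)\to Y$ is $H$-split, then $p^{-1}(C)\to C$ is $G$-split.
\end{lem}

\begin{proof}
The composite $G\times_Hp^{-1}(Y)\to G\times_HY\to C$ is split by parts (a), (b) and (c) of Lemma \ref{rules}. It factors through $p^{-1}(C)$.
\end{proof}

We mostly apply this with $G=C$ connected, $H$ containing a maximal torus $T$, and $Y$ the identity component of $H$. Almost every element of $G$ is a regular value and is conjugate to a topological generator of $T$. The preimage of such a generator is the fixed point set $(G/H)^T$. So in this case the degree is congruent mod 2 to
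\begin{equation}\label{index}
[N_G(T):N_H(T)].
\end{equation}

\begin{prop}\label{standard}
Every standard pair is reversible.
\end{prop}

\begin{proof}
By Lemma \ref{rules}(d) we may treat the factors separately. In each case we exhibit an $H$-invariant subspace of $p^{-1}(Y)$ that is split over $Y$, and apply Lemma \ref{induce}.

\emph{Unitary and symplectic groups.} For $U(n)$ take $H=U(1)\wr S_n$, and for $Sp(n)$ take $H=Sp(1)\wr S_n$. Both contain $N_G(T)$, so (\ref{index}) equals one. The diagonal matrices give $H$-invariant subspaces $X(U(1))^n$ and $X(Sp(1))^n$ of $p^{-1}(Y)$. They are split over $Y$ by Lemmas \ref{u1}, \ref{sp1} and \ref{rules}(e).

\emph{Special orthogonal groups.} By Lemmas \ref{o2} and \ref{rules}(e), the projection
\begin{equation}\label{blocks}
L^k\times SO(2)^k\to SO(2)^k
\end{equation}
is split for $O(2)\wr S_k$, and so for all of its closed subgroups. A block diagonal matrix $\ell\in L^k$ conjugates every element of $T=SO(2)^k$ to its inverse. Take $Y=T$ and $H=N_G(T)$.

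If $G=SO(2k+1)$, then $H\cong O(2)\wr S_k$. We embed $L^k\times T$ in $p^{-1}(T)$ by $x=\diag(\ell,(-1)^k)$.

If $G=SO(2k)$, then $H\subset O(2)\wr S_k$ and we take $x=\ell$. For $k$ even this lies in $G$. For $k$ odd we have $\hat G=O(2k)$, and $\ell$ lies in $G^1$ as required.

\emph{Orthogonal groups.} The group $O(1)$ is reversible, since $b\mapsto(1,b)$ is an equivariant section of $p$. This settles $O(2k+1)=SO(2k+1)\times O(1)$.

For $O(2k)$ we treat the two components separately. On the identity component take $Y=SO(2)^k$, $H=O(2)\wr S_k$ and $x=\ell$. On the other component take
$$Y=SO(2)^{k-1}\times\{\diag(1,-1)\},\qquad H=(O(2)\wr S_{k-1})\times O(1)^2,$$
and $x=\diag(\ell,1,1)$ with $\ell\in L^{k-1}$. In both cases $\dim Y=\dim H$. A generic orthogonal transformation determines its invariant planes, and its $\pm1$-eigenlines when it has them. So $G\times_HY\to C$ has odd degree, and (\ref{blocks}) applies again.

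\emph{The remaining groups.} For $G=SU(2n+1)$ take the $\theta$-stable subgroup $H=U(2n)$. For $G=G_2$ take $H=SO(4)$. The indices (\ref{index}) are $2n+1$ and $12/4=3$. In each case $Y=H$, and $X(H)\subset p^{-1}(H)$ is split over $H$ by the cases already treated.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}(a)]
Centralizers of elements are connected in $U(n)$ and in every simply connected compact group. In $O(n)$ they have the form $O(n_+)\times O(n_-)\times\prod U(n_i)$, and in $SO(n)$ they have index at most two in such a group. So all the component groups are $2$-groups, and the result follows from Propositions \ref{main} and \ref{standard}.
\end{proof}

\begin{rmk}
Take $G=SU(2)$, $Y=G$, $b(y)=y$ and $c(y)=-y$ in Corollary \ref{glue}. Then $Z=SO(3)$ and $\bar Z=S^1\times S^2$. So the isomorphism need not preserve cup products, and it has no analogue in any characteristic other than two. The orbit spaces are a point and a circle, so it does not descend to them.
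\end{rmk}

\section{Representation varieties of surfaces}

\subsection{Proof of Theorems \ref{thm1} and \ref{thm2}}

We record the twist by $\delta=\epsilon+w_1(\Sigma)$ in place of $\epsilon$. The torus and the Klein bottle have fundamental groups with generators $\alpha,\beta$ and with relators $\alpha\beta\alpha^{-1}\beta^{-1}$ and $\alpha\beta^{-1}\alpha^{-1}\beta^{-1}$. Write $\mathsf T^e$ and $\mathsf K^e$ for these surfaces, equipped with the class given by $\delta(\alpha)=e$ and $\delta(\beta)=0$. Write $\mathsf P^e$ for the projective plane with $\delta$ equal to $e$ on the generator.

\begin{lem}\label{move}
Let $(G,\theta)$ be standard. Replacing a connected summand $\mathsf K^e$ of $(\Sigma,\delta)$ by $\mathsf T^e$ does not change the $H^*(BK)$-module $H_K^*(R(\Sigma,\epsilon))$.
\end{lem}

\begin{proof}
The two fundamental groups have presentations with generators $\alpha,\beta,\gamma_1,\dots,\gamma_j$ and one relator $\alpha\beta^{\pm1}\alpha^{-1}\beta^{-1}r$. Here $r$ is a word in the $\gamma_i$ with $\epsilon(r)=0$. The values $\epsilon(\gamma_i)$ are the same on both surfaces, and $\epsilon(\beta)=0$ on both. We have $\epsilon(\alpha)=e$ on $\mathsf T^e$. On $\mathsf K^e$ we have $\epsilon(\alpha)=e+1$, because $\alpha$ reverses orientation.

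So the two representation varieties are the spaces $Z$ and $\bar Z$ of Corollary \ref{glue}, for
$$Y=G\times\prod_iG^{\epsilon(\gamma_i)},\qquad \phi(b,y)=(r(y)^{-1}b,\ b).$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
If $\delta\ne0$, its Poincar\'e dual is carried by a nonseparating simple closed curve $D$, and $\delta$ vanishes on the complement of $D$.

In type II the curve $D$ is one-sided, and a neighbourhood of it gives a summand $\mathsf P^1$. In type I it is two-sided. Choose a simple closed curve meeting $D$ transversally in one point. A neighbourhood of the union of the two curves gives a summand $\mathsf T^1$ or $\mathsf K^1$, with $\beta=D$. By Lemma \ref{move} we may assume that it is $\mathsf T^1$.

We have now reduced to $B\,\#\,\Sigma_0$, where $B$ is $S^2$, $\mathsf T^1$ or $\mathsf P^1$ according to the type, and $\delta$ vanishes on $\Sigma_0$. This connected sum depends only on the homeomorphism type of $\Sigma_0$, since the complement of a disc in $\Sigma_0$ has a self-homeomorphism reversing its boundary circle.

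The surface $\Sigma_0$ is a connected sum of tori and at most two projective planes. If there are two, they form a summand $\mathsf K^0$, which we replace by $\mathsf T^0$. What remains is $B$ together with some copies of $\mathsf T^0$ and at most one $\mathsf P^0$. This is determined by the type and the Euler characteristic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
When $\theta$ is the identity, $R(\Sigma,\epsilon)=R(\Sigma)$ for every $\epsilon$. Apply Theorem \ref{thm2} with $\epsilon=w_1$ on both surfaces.
\end{proof}

\begin{rmk}
Punctures with holonomy in prescribed conjugacy classes only change the space $Y$ in the proof of Lemma \ref{move}, so that lemma holds for them as well.

Corollary \ref{glue} also applies beyond surfaces. Let $\beta,\gamma$ be elements of a finitely generated group $\Gamma$, and let $G$ be as in Theorem \ref{thm1}. Taking $Y=\Hom(\Gamma,G)$ shows that the groups
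$$\langle\Gamma,\alpha\mid\alpha\beta\alpha^{-1}=\gamma\rangle\quad\text{and}\quad\langle\Gamma,\alpha\mid\alpha\beta^{-1}\alpha^{-1}=\gamma\rangle$$
have representation varieties with isomorphic mod 2 cohomology groups.
\end{rmk}

\subsection{The space of all connections}

The homotopy quotients of the spaces of connections by their gauge groups, taken over all $G$-bundles on $\Sigma$, make up the mapping space $\Map(\Sigma,BG)$ \cite{AB}. Yang-Mills Morse theory studies the restriction to flat connections,
$$\kappa_\Sigma:H^*(\Map(\Sigma,BG))\to H_G^*(R(\Sigma)).$$

\begin{cor}\label{kirwan}
In the situation of Theorem \ref{thm1}, there are isomorphisms of graded $H^*(BG)$-modules between the sources and between the targets of $\kappa_\Sigma$ and $\kappa_{\Sigma'}$ that carry one map to the other.
\end{cor}

\begin{proof}
Write $\Sigma$ as a wedge of $m$ circles with a disc attached along a word $w$. Let $PG$ be the space of paths in $G$ starting at $1$. The space of maps from the wedge to $BG$ is equivalent to the homotopy quotient of $G^m$ by conjugation. So $\Map(\Sigma,BG)$ is equivalent to the homotopy quotient of
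$$\tilde R(\Sigma)=\{(\rho,\sigma)\in G^m\times PG\mid w(\rho)=\sigma(1)\},$$
and $R(\Sigma)\subset\tilde R(\Sigma)$ is the subspace where $\sigma$ is constant. The space $\tilde R(\Sigma)$ is metrizable and locally contractible.

In the proof of Lemma \ref{move}, replace $Y$ by $Y\times PG$ and $\phi$ by $(\sigma(1)r(y)^{-1}b,\,b)$. The naturality in Corollary \ref{glue} gives the result for one handle. Now repeat this for each handle.
\end{proof}

\section{Failure of reversibility for the other simple groups}

Throughout this section $G$ is simple and simply connected. We write $T$ for a maximal torus, $W$ for the Weyl group and $P$ for the weight lattice, and we put $V=P/2P$.

\begin{lem}\label{necessary}
If $Rq_{0*}\F\cong R\bar q_{0*}\F$ in $D_G(G\times G)$, then $(G,\theta)$ is reversible.
\end{lem}

\begin{proof}
Restriction to the diagonal of $G\times G$ gives $Rp'_*\F\cong Rp_*\F$, where $p'$ is the projection $(a,b)\mapsto b$ on the space of commuting pairs. That space is connected, so $\Hom(\F,Rp'_*\F)=\F$. Both units are nonzero, so the isomorphism carries one to the other. The section $b\mapsto(1,b)$ of $p'$ provides a left inverse.
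\end{proof}

The only roots that lie in $2P$ are the long roots of $Sp(n)$, $n\geq1$.

\begin{lem}\label{product}
Suppose that $(G,\theta)$ is reversible and that $G$ is not isomorphic to any $Sp(n)$. Then $V$ has a symmetric, bilinear, $W$-equivariant product with $v*v=v$ for all $v\in V$.
\end{lem}

\begin{proof}
Let $\eta:Rp_*\F\to\F$ be a left inverse of the unit, and let $b$ be a topological generator of $T$. The fibre $A=p^{-1}(b)$ is nonempty, and consists of the elements of $G^1$ that act on $T$ by inversion. It is stable under $N_G(T)$. The torus acts on it by $t\cdot x=t^2x$, so it is a single orbit whose stabilizer is the $2$-torsion subgroup $T_2$. Therefore
$$H_T^*(A)=H^*(BT_2)=S,$$
where $S$ is the symmetric algebra on $V$ with its usual $W$-action. The ring $H^*(BT)$ is identified with the subring $S^{(2)}\subset S$ of squares. Restricting $\eta$ to the $T$-fixed point $b$ gives a degree preserving $S^{(2)}$-linear map
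$$\lambda:S\to S^{(2)},\qquad\lambda(1)=1.$$

We claim that $\lambda$ is $W$-equivariant. Let $\rho:H_T^*(G^1)\to H_T^*(A)$ be restriction, and let $\xi:X(G)\to G^1$ be the first projection. For $u\in H_T^*(G^1)$, the class $\eta(\xi^*u)\in H_T^*(G)$ restricts to $\lambda(\rho u)$ at $b$. It has the same restriction at $1$, because $T$ is connected and pointwise fixed. Since $\eta$ and $\xi$ are $G$-equivariant and $1$ is fixed by $G$, the composite $\lambda\rho$ is $W$-equivariant. So $\lambda$ commutes with $W$ on $\im(\rho)$.

No root is trivial on $T_2$, so the centralizer of $T_2$ in $G$ has identity component $T$. Hence $A$ is a component of the fixed point set of $T_2$ on $G^1$. By the localization theorem for elementary abelian $2$-groups \cite{Qu}, the map $H^*_{T_2}(G^1)\to H^*_{T_2}(A)$ has torsion cokernel. By the Leray-Hirsch theorem, this map is obtained from $\rho$ by extending scalars along the finite free extension $S^{(2)}\subset S$. So $\rho$ has torsion cokernel too.

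Given $u\in S$, choose $0\neq f\in S^{(2)}$ with $fu\in\im(\rho)$. For $w\in W$ we get
$$w(f)\,w(\lambda u)=w(\lambda(fu))=\lambda(w(fu))=w(f)\,\lambda(wu),$$
which proves the claim.

Finally, define $u*v\in V$ for $u,v\in V$ by $(u*v)^2=\lambda(uv)$. This product is symmetric, bilinear and equivariant. The equation $\lambda(v^2)=v^2$ gives $v*v=v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}(b)]
The three families in the statement are covered by part (a). For any other $G$, Lemmas \ref{necessary} and \ref{product} reduce us to showing that $V$ has no product as above. Suppose that it has one. We use the same letters for weights and for their classes in $V$. All roots are nonzero in $V$.

Let $\alpha$ be a root and let $v\in V$ be fixed by the reflection $s_\alpha$. Choose a weight $u$ with $\langle u,\alpha^\vee\rangle=1$. Then $(s_\alpha-1)(u*v)=\alpha*v$. The image of $s_\alpha-1$ is $\{0,\alpha\}$, so
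\begin{equation}\label{rule}
s_\alpha v=v\quad\Longrightarrow\quad\alpha*v\in\{0,\alpha\}.
\end{equation}

\emph{Classical types.} Let $G$ have type $A_{k-1}$ with $k\geq4$ even, or type $B_k$ with $k\geq3$, or type $D_k$ with $k\ge4$. Use the standard weights $e_1,\dots,e_k$. Their sum is zero in type $A$, and is twice the spin weight $s$ in types $B$ and $D$. In all cases it vanishes in $V$.

Take $\alpha=e_1-e_2$. By (\ref{rule}) and symmetry, $\alpha*e_j=c\alpha$ for all $j\geq3$, with one constant $c\in\F$. Then
$$\alpha=\alpha*\alpha=\alpha*(e_3+\dots+e_k)=(k-2)c\,\alpha.$$
So $k$ is odd, $c=1$, and the type is $B$ or $D$.

The sign change $e_3\mapsto-e_3$ acts on $V$ as an element of $W$. (In type $D$ its negative lies in $W$, because $k$ is odd.) It fixes $\alpha$ and sends $s$ to $s-e_3$. It also fixes $\alpha*s$, which lies in $\{0,\alpha\}$ by (\ref{rule}). Hence $\alpha*e_3=0$, contradicting $c=1$.

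\emph{Exceptional types.} In types $E_6$, $E_7$, $E_8$ and $F_4$ there is a root system of type $D_4$ among the roots, where for $F_4$ we take the short roots. It contains four mutually orthogonal roots $\alpha_1,\dots,\alpha_4$ whose half sum is a root. So $\alpha_1+\dots+\alpha_4=0$ in $V$.

These four roots are distinct in $V$. Indeed $(\alpha_i-\alpha_j)/2$ has squared length $\frac12|\alpha_1|^2$ for $i\neq j$, while every nonzero weight has squared length at least $\frac23|\alpha_1|^2$. By (\ref{rule}), for $i\ne j$ the product $\alpha_i*\alpha_j$ lies in $\{0,\alpha_i\}\cap\{0,\alpha_j\}=\{0\}$. Therefore
$$\alpha_1=\alpha_1*\alpha_1=\alpha_1*(\alpha_2+\alpha_3+\alpha_4)=0,$$
which is again a contradiction.
\end{proof}

\begin{rmk}
The equivariant part of Theorem \ref{thm1} does not extend to all compact groups in which every element is conjugate to its inverse. For the dihedral group of order $8$, the set $R(\Sigma)$ has $22$ orbits when $\Sigma$ is the torus and $20$ orbits when $\Sigma$ is the Klein bottle.
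\end{rmk}

\end{document}
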